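\documentclass[pra,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal bound on the Berezinskii-Kosterlitz-Thouless temperature\\
of the time-reversal-symmetric Hofstadter-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Working within the self-consistent BCS-BKT theory of the
time-reversal-symmetric Hofstadter-Hubbard model, we prove Iskin's
conjecture that no magnetic flux raises the maximum critical temperature
above its flux-free value. This follows from a stronger statement: for every
order parameter and temperature, the phase stiffness at any rational or
irrational flux and any chemical potential is at most that of the
half-filled flux-free lattice, with no other case of equality. In addition,
we show that the intra-band share of the stiffness at flux $p/q$ is
$O(1/(q\ln q))$ uniformly in $p$, and that this rate is attained at $p=1$.
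In the molecular limit the inter-band share is at least $2/\pi$ for every
$q\ge2$, with equality only at half flux.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The phase stiffness $D_0$ of a two-dimensional superfluid (SF) sets its
Berezinskii-Kosterlitz-Thouless (BKT) temperature through the
relation~\cite{nk,denteneer}
\begin{align}
k_BT_{BKT}=\frac{\pi}{8}D_0(T_{BKT}).
\label{eqn:bkt}
\end{align}
In a multi-band system $D_0=D_0^{intra}+D_0^{inter}$. The first term comes
from the band velocities, while the second comes from the geometry of the
Bloch states and survives in flat bands~\cite{peotta,liang}. Since flat bands
also favor pairing, one may ask whether splitting a band into narrow sub-bands,
at a fixed hopping strength $t$, can raise the highest attainable $T_{BKT}$.

Iskin studied this question for a square lattice on which the two spin
components see opposite fluxes $\pm\alpha$~\cite{iskin}. Solving the BCS-BKT
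equations numerically for $\alpha=1/q$ with $q\le7$, he found maxima rising
from $0.1917t$ at $q=2$ to $0.2363t$ at $q=7$, against $0.2528t$ without
flux. He conjectured that the flux-free value bounds $k_BT_{BKT}$ throughout
the parameter space. He also observed that $D_0^{inter}$ overtakes
$D_0^{intra}$ as the interaction grows.

The general bounds known to us do not decide this conjecture. Those based on
topology or symmetry limit the flat-band stiffness from
below~\cite{peotta,xie,herzog}. The optical sum rule limits it from above,
even beyond mean field~\cite{hazra} (see Ref.~\cite{shi} for tighter
estimates). However, with the kinetic energy bounded by its free half-filled
value, the sum rule gives $k_BT_{BKT}\le t/\pi\approx0.318t$ at zero flux,
and a larger number at half flux. As for the inter-band term, analytical
results are available for nearly flat butterfly bands at weak
coupling~\cite{peotta,iskinflat}, and its importance has recently been
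discussed for quasicrystals with critical states~\cite{saito}.

Here we prove the conjecture for every real $\alpha$, with strict inequality
whenever $\alpha$ is not an integer. Our main result, Eq.~(\ref{eqn:main}),
is the exact maximum of $D_0$ over flux and chemical potential at each order
parameter and temperature. It rests on a sharp inequality for the Green's
function of an arbitrary tight-binding chain, which to our knowledge is new.
We also establish the inter-band dominance at every non-integer rational flux,
with the optimal constant in the molecular limit and the optimal rate at large
$q$. All statements concern the uniform-pairing theory of Ref.~\cite{iskin},
within which we make no further approximation.

The paper proceeds as follows. In
Secs.~\ref{sec:gauge}--\ref{sec:stiffness} we express the stiffness through
a family of chains, and in Sec.~\ref{sec:chain} we prove the chain
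inequality. We apply it to $T_{BKT}$ in Sec.~\ref{sec:tc}, and turn to the
intra-band contribution in Secs.~\ref{sec:intra} and~\ref{sec:molecular}.
Our conclusions are in Sec.~\ref{sec:conc}, and the Appendix shows that the
large-$q$ rate cannot be improved.

\section{Theoretical Framework}
\label{sec:theory}

We set $t$, $k_B$, $\hbar$ and the lattice spacing to one. Let $H_0$ be the
nearest-neighbor Hamiltonian of an $\uparrow$ particle on the infinite square
lattice with $\alpha$ flux quanta per cell. That of a $\downarrow$ particle
is its complex conjugate. The velocities are $v_\nu=\mathrm{i}[H_0,r_\nu]$
with $\mathbf r=(x,y)$. For operators that commute with the magnetic
translations, $\tau[O]=\langle\mathbf 0|O|\mathbf 0\rangle$ is the trace per
site.

Writing $H_0=H_x+H_y$ for the hoppings along the two axes, we have
$v_x^2=4-H_x^2$. Counting closed paths, none of which encloses any area, gives
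\begin{align}
\tau[v_x^2]=2,\quad \tau[v_x^2H_0]=0,\quad \tau[v_x^2H_0^2]=6
\label{eqn:moments}
\end{align}
for every $\alpha$. We also have $\|H_0\|\le4$.

\subsection{Hofstadter Model in the Chiral Gauge}
\label{sec:gauge}

We use the chiral gauge~\cite{kohmoto,jk}, in which the sites are grouped into
layers $j=x+y$. A hop from layer $j$ to $j+1$ carries the phase
$e^{-\mathrm{i}\pi\alpha j}$ along $x$ and $e^{\mathrm{i}\pi\alpha j}$ along
$y$, so that the phase around a cell is $2\pi\alpha$. On states
$e^{\mathrm{i}\theta(x-y)}\psi_j$ with $0\le\theta<\pi$, $H_0$ acts as a
chain with no on-site energy and with hopping $-2\cos(\theta+\pi\alpha j)$
between $j$ and $j+1$. Absorbing the signs into $\psi_j$ leaves a chain
$h_\theta$ with hoppings
\begin{align}
b_j=2|\cos(\theta+\pi\alpha j)|.
\label{eqn:b}
\end{align}
These are all nonzero except for countably many $\theta$, which we disregard.
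Parseval's identity along a layer gives, for non-real $z$,
\begin{align}
\sum_{x+y=j}|\langle\mathbf r|(H_0-z)^{-1}|\mathbf 0\rangle|^2
=\big\langle|(h_\theta-z)^{-1}_{j0}|^2\big\rangle_\theta,
\label{eqn:parseval}
\end{align}
where $\langle\ldots\rangle_\theta$ is the uniform average. A shift of $j$ is
equivalent to a shift of $\theta$. In particular, the distribution of any
single $b_j$ is independent of the flux.

\subsection{Self-consistent BCS-BKT Theory}
\label{sec:bkt}

For $\alpha=p/q$ in lowest terms, let $\varepsilon_{n\mathbf k}$ be the $q$
bands of $H_0$. We write $\xi_{n\mathbf k}=\varepsilon_{n\mathbf k}-\mu$,
$E_{n\mathbf k}=(\xi_{n\mathbf k}^2+\Delta^2)^{1/2}$ and
$\mathcal X_{n\mathbf k}=\tanh[E_{n\mathbf k}/(2T)]$. For an attraction $U>0$
and a filling $F$, the uniform order parameter $\Delta>0$ and the chemical
potential $\mu$ obey~\cite{umucalilar,iskin}
\begin{align}
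\frac1U=\frac1{2M}\sum_{n\mathbf k}\frac{\mathcal X_{n\mathbf k}}{E_{n\mathbf k}},
\quad
F=1-\frac1M\sum_{n\mathbf k}
\frac{\mathcal X_{n\mathbf k}\xi_{n\mathbf k}}{E_{n\mathbf k}},
\label{eqn:mf}
\end{align}
where $M\to\infty$ is the number of sites. The sums are traces per site of
functions of $H_0$, and in that form they apply to irrational $\alpha$ too.

The critical temperature is the highest $T$ at which Eqs.~(\ref{eqn:bkt})
and~(\ref{eqn:mf}) hold together. We denote its supremum over $U$ and $F$ by
$T_{max}(\alpha)$. Since Eq.~(\ref{eqn:mf}) assigns an admissible pair $(U,F)$
to every $(\mu,\Delta,T)$, this is the supremum of those $T$ for which
$T=(\pi/8)D_0(\alpha,\mu,\Delta,T)$ for some $\mu$ and $\Delta$.

\subsection{Phase Stiffness}
\label{sec:stiffness}

Suppressing the label $\mathbf k$, the stiffness tensor
is~\cite{liang,iskin}
\begin{align}
D_{\nu\nu'}=\frac{\Delta^2}{M}\sum_{nm\mathbf k}
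\left(\frac{\mathcal X_n}{E_n}-\frac{\mathcal X_n-\mathcal X_m}{E_n-E_m}\right)
\frac{2Q^{nm}_{\nu\nu'}}{E_m(E_n+E_m)},
\label{eqn:stiffness}
\end{align}
where $Q^{nm}_{\nu\nu'}=\mathrm{Re}[\langle n|v_\nu|m\rangle\langle m|v_{\nu'}|n\rangle]$.
The terms with $n=m$ form the intra-band contribution. With
$\omega_l=(2l+1)\pi T$ and $\mathcal X/E=2T\sum_{l\in\mathbb Z}(\omega_l^2+E^2)^{-1}$,
the coefficient of $Q^{nm}_{\nu\nu'}$ in the sum equals
\begin{align}
2\frac{\mathcal X_m/E_m-\mathcal X_n/E_n}{E_n^2-E_m^2}
=\sum_l\frac{4T}{(\xi_n^2+\Gamma_l^2)(\xi_m^2+\Gamma_l^2)},
\label{eqn:kernel}
\end{align}
where $\Gamma_l=(\omega_l^2+\Delta^2)^{1/2}$. For $E_n=E_m=E$ it reduces to
\begin{align}
\kappa(E)=\sum_l\frac{4T}{(\omega_l^2+E^2)^2}
=\frac{\tanh\frac{E}{2T}-\frac{E}{2T}\,\mathrm{sech}^2\frac{E}{2T}}{E^3}.
\label{eqn:kappa}
\end{align}

Now let $R=(H_0-\mu-\mathrm{i}\Gamma)^{-1}$ and $G=RR^\dagger$. By
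Eq.~(\ref{eqn:kernel}),
$D_{\nu\nu'}=4\Delta^2T\sum_l\mathrm{Re}\,\tau[v_\nu Gv_{\nu'}G]$ with
$\Gamma=\Gamma_l$. Since $Rv_\nu R=\mathrm{i}[r_\nu,R]$, the trace equals
$\sum_{\mathbf r}r_\nu r_{\nu'}|\langle\mathbf r|R|\mathbf 0\rangle|^2$. The
modulus is gauge invariant, and hence invariant under rotations by $\pi/2$.
Thus $D_{\nu\nu'}=D_0\delta_{\nu\nu'}$, where
\begin{align}
D_0&=4\Delta^2T\sum_lS(\alpha,\mu,\Gamma_l),
\label{eqn:D}\\
S(\alpha,\mu,\Gamma)&=\frac12\sum_{\mathbf r}(x+y)^2
|\langle\mathbf r|R|\mathbf 0\rangle|^2.
\label{eqn:S}
\end{align}
Such links between the stiffness and the normal-state current correlations are
familiar from disordered superconductors~\cite{ma}. The Green's function
decays exponentially, uniformly in $\alpha$ and $\mu$ for $\Gamma$ bounded
away from zero~\cite{combes}. Therefore $S$ is continuous in its arguments,
and Eq.~(\ref{eqn:D}) is the continuous extension of
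Eq.~(\ref{eqn:stiffness}) to all real $\alpha$.

We shall need two elementary bounds. First, $\xi_n^2\ge d^2$ with
$d=\max(|\mu|-4,0)$. Second, by Eq.~(\ref{eqn:moments}), $Q^{nm}_{xx}/(2M)$
is a probability weight under which $\xi_n^2$ and $\xi_m^2$ both have mean
$\mu^2+3$. Each term of Eq.~(\ref{eqn:kernel}) is log-convex, hence convex,
in $(\xi_n^2,\xi_m^2)$, so Jensen's inequality applies. Together these give
\begin{align}
2\Delta^2\kappa\big(\sqrt{\Delta^2+\mu^2+3}\big)\le D_0
\le2\Delta^2\kappa\big(\sqrt{\Delta^2+d^2}\big)
\label{eqn:crude}
\end{align}
for rational $\alpha$, and by continuity for all $\alpha$.

\subsection{Sharp Inequality for Chains}
\label{sec:chain}

Consider any bounded chain Hamiltonian $h$ on $\mathbb Z$, with real on-site
energies $V_j$ and a hopping $b_j=\sqrt{w_j}>0$ on bond $j$, which joins the
sites $j$ and $j+1$. Let $g=(1+\mathrm{i}h)^{-1}$, which is a symmetric
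matrix. For bonds $i\le j$ we define
\begin{align}
W_{ij}=W_{ji}=\sum_{m\le i}\ \sum_{m'>j}|g_{m'm}|^2.
\label{eqn:W}
\end{align}
We prove that there are numbers $\sigma_j$, given in Eq.~(\ref{eqn:sigma}),
such that on every finite window of two or more consecutive bonds
\begin{align}
W\le\mathrm{diag}(\sigma_j),\qquad
\sigma_j\le s(w_j)\equiv\frac{w_j}{\sqrt{1+4w_j}}.
\label{eqn:chain}
\end{align}
The first inequality is one of quadratic forms. Moreover, $\sigma_j=s(w_j)$
can hold for all $j$ only if $w_j$ is constant and $V_j\equiv0$. The proof
has four steps.

First, we find the structure of $W$. Let $1/a^L_j$ and $1/a^R_j$ be the $jj$
elements of the inverses of $1+\mathrm{i}h$ restricted to the sites $\le j$
and $\ge j$, respectively. Their real parts are positive, and Schur's formula
gives
\begin{align*}
a^L_j&=1+\mathrm{i}V_j+w_{j-1}/a^L_{j-1},\\
a^R_j&=1+\mathrm{i}V_j+w_j/a^R_{j+1},\\
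1/g_{jj}&=a^L_j+a^R_j-1-\mathrm{i}V_j.
\end{align*}
We introduce the positive numbers
\begin{align}
\lambda_j=\mathrm{Re}\frac{w_{j-1}}{a^L_{j-1}},\quad
\rho_j=\mathrm{Re}\frac{w_j}{a^R_{j+1}},\quad
\zeta_j=1+\lambda_j+\rho_j.
\label{eqn:lr}
\end{align}
Then $\mathrm{Re}\,a^L_j=1+\lambda_j$, $\mathrm{Re}\,a^R_j=1+\rho_j$ and
$\zeta_j|g_{jj}|\le1$.

For $m\le j$ we have $g_{j+1,m}=-\mathrm{i}b_jg_{jm}/a^R_{j+1}$, so that
$(1+\rho_{j+1})|g_{j+1,m}|^2=\rho_j|g_{jm}|^2$. Since $\rho_j\le w_j$ is
bounded and the columns of $g$ are square summable, this relation telescopes.
Together with its mirror image, it yields
\begin{align}
\sum_{m'>j}|g_{m'm}|^2&=\rho_j|g_{jm}|^2\quad(m\le j),\nonumber\\
\sum_{m<j}|g_{m'm}|^2&=\lambda_j|g_{m'j}|^2\quad(m'\ge j).
\end{align}
It follows that $W_{ij}=W_{i,j-1}\,\rho_j/(1+\rho_j)$ for $i<j$. It also
follows that the block of $W$ on the bonds $j-1$ and $j$, which meet at site
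$j$, is
\begin{align}
W^{(j)}=|g_{jj}|^2
\begin{pmatrix}z_{j-}&\lambda_j\rho_j\\ \lambda_j\rho_j&z_{j+}\end{pmatrix},
\end{align}
where $z_{j-}=\lambda_j(1+\rho_j)$ and $z_{j+}=\rho_j(1+\lambda_j)$. Its
determinant is $|g_{jj}|^4\lambda_j\rho_j\zeta_j>0$.

Second, we invert $W$ on the window $1,\ldots,L$. Matrices with this product
structure are known to have tridiagonal inverses~\cite{gk}. Explicitly, $W$
is the covariance of the Gaussian Markov sequence
$X_j=X_{j-1}\rho_j/(1+\rho_j)+Y_j$, where $X_1$ has variance $W_{11}$ and the
independent $Y_j$ have variances $\det W^{(j)}/W_{j-1,j-1}$. The joint density
is the product of the densities of the neighboring pairs, divided by those of
$X_2,\ldots,X_{L-1}$. Comparing the exponents, we obtain
\begin{align}
W^{-1}=\sum_{j=2}^{L}N_j+\frac{|1\rangle\langle1|}{2W_{11}}
+\frac{|L\rangle\langle L|}{2W_{LL}},
\label{eqn:inverse}
\end{align}
where $N_j=[W^{(j)}]^{-1}-\frac12[\mathrm{diag}\,W^{(j)}]^{-1}$ acts on the
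bonds $j-1$ and $j$.

Third, we bound each $N_j$ by a diagonal matrix. Dropping the site index and
setting $A=\zeta(\zeta+2\lambda\rho)$, we have
\begin{align}
N=\frac{1}{\zeta^2|g_{jj}|^2}
\begin{pmatrix}A/(2z_-)&-\zeta\\-\zeta&A/(2z_+)\end{pmatrix}.
\label{eqn:N}
\end{align}
We define
\begin{align}
\gamma_\pm=\frac{\zeta^2+1+4z_\pm}{2\zeta}\ge\sqrt{1+4z_\pm},
\label{eqn:gamma}
\end{align}
where equality holds only if $1+4z_\pm=\zeta^2$. In terms of
$\delta=\lambda-\rho$, which satisfies $|\delta|<\zeta-1$, one has
$4z_\pm=\zeta^2-(1\pm\delta)^2$ and $2A=\zeta(\zeta^2+1-\delta^2)$. Hence
\begin{align}
2\zeta(A-\gamma_\pm)=(\zeta^2-1)(\zeta^2-\delta^2)\pm2\delta.
\label{eqn:diag}
\end{align}
Using $16z_+z_-=(\zeta^2-1-\delta^2)^2-4\delta^2$, we arrive at the identity
\begin{align}
&4\zeta^2\big[(A-\gamma_+)(A-\gamma_-)-4\zeta^2z_+z_-\big]\nonumber\\
&\quad=\delta^2\big[2\zeta^2(\zeta^2-1-\delta^2)+\delta^2+4(\zeta^4-1)\big].
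\label{eqn:identity}
\end{align}
Its right side is non-negative because $\delta^2<\zeta^2-1$. The two numbers
$A-\gamma_\pm$ thus have a positive product, and by Eq.~(\ref{eqn:diag}) a
positive sum, so both are positive. Consequently, the matrix in
Eq.~(\ref{eqn:N}) remains positive semidefinite when its diagonal entries are
lowered by $\gamma_\mp/(2z_\mp)$. Its prefactor is at least one, so
\begin{align}
N\ge\mathrm{diag}\left(\frac{\gamma_-}{2z_-},\frac{\gamma_+}{2z_+}\right).
\end{align}
For the two end terms, $\gamma_\pm\le\zeta+|\delta|/\zeta\le\zeta^2$ gives
$1/W_{11}\ge\gamma_{1+}/z_{1+}$ and $1/W_{LL}\ge\gamma_{L+1,-}/z_{L+1,-}$.
Equation~(\ref{eqn:inverse}) now yields $W^{-1}\ge\mathrm{diag}(1/\sigma_j)$,
where
\begin{align}
\frac1{\sigma_j}=\frac{\gamma_{j+}}{2z_{j+}}+\frac{\gamma_{j+1,-}}{2z_{j+1,-}}.
\label{eqn:sigma}
\end{align}
Inverting proves the first part of Eq.~(\ref{eqn:chain}). Note that $\sigma_j$
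does not depend on the window.

Fourth, we compare $\sigma_j$ with $s(w_j)$. By Eq.~(\ref{eqn:lr}),
\begin{align}
\sqrt{z_{j+}z_{j+1,-}}=w_j\,\frac{\mathrm{Re}\,a^L_j}{|a^L_j|}\,
\frac{\mathrm{Re}\,a^R_{j+1}}{|a^R_{j+1}|}\le w_j.
\label{eqn:bond}
\end{align}
The function $1/s(e^u)=(e^{-2u}+4e^{-u})^{1/2}$ is strictly decreasing and
strictly convex in $u$. Together with Eq.~(\ref{eqn:gamma}), this gives
\begin{align}
\frac1{\sigma_j}&\ge\frac1{2s(z_{j+})}+\frac1{2s(z_{j+1,-})}\nonumber\\
&\ge\frac1{s(\sqrt{z_{j+}z_{j+1,-}})}\ge\frac1{s(w_j)},
\end{align}
which is the second part of Eq.~(\ref{eqn:chain}).

Suppose finally that these three inequalities are equalities for all $j$.
The first forces $z_{j+}=z_{j-}$, and the second forces $z_{j+}=z_{j+1,-}$.
The third forces this common value to be $w_j$, and every $a^L_j$ to be real.
Thus $w_j$ is constant, and the recursion for $a_j^L$ gives $V_j=0$. This
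completes the proof.

The bound is attained by the uniform chain with $V_j=0$. There $\lambda=\rho$,
$w=\lambda(1+\lambda)$ and $1/g_{jj}=\zeta=\sqrt{1+4w}$, so that
\begin{align}
\sum_jW_{0j}=\frac{w}{\zeta^2}\sum_j
\left(\frac{\lambda}{1+\lambda}\right)^{|j|}=s(w).
\label{eqn:uniform}
\end{align}

\section{Analytical Results}
\label{sec:results}

\subsection{Maximum Critical Temperature}
\label{sec:tc}

Our main result is that, for all real $\alpha$ and $\mu$ and all
$\Delta,T>0$,
\begin{align}
&D_0(\alpha,\mu,\Delta,T)\le D_0(0,0,\Delta,T)\nonumber\\
&\qquad=\sum_l\frac{4\Delta^2T}{\Gamma_l^3}\int_0^\pi\frac{d\theta}{\pi}
\frac{4\cos^2\theta}{\sqrt{\Gamma_l^2+16\cos^2\theta}},
\label{eqn:main}
\end{align}
with equality if and only if $\alpha$ is an integer and $\mu=0$.

We prove this for each Matsubara term separately, by applying
Sec.~\ref{sec:chain} to $h=(h_\theta-\mu)/\Gamma$. The average
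$\langle|g_{m'm}|^2\rangle_\theta=P(|m'-m|)$ depends only on the distance.
Equations~(\ref{eqn:parseval}) and~(\ref{eqn:S}) therefore give
$\Gamma^2S=\sum_{m>0}m^2P(m)$. There are $m$ pairs of sites at distance $m$
that enclose bond $0$, and each pair encloses $m$ bonds. Hence
\begin{align}
\Gamma^2S&=\sum_j\langle W_{0j}\rangle_\theta
=\lim_{L\to\infty}\frac1L\sum_{i,j=1}^L\langle W_{ij}\rangle_\theta
\nonumber\\
&\le\langle\sigma_0\rangle_\theta
\le\big\langle s(4\cos^2\theta/\Gamma^2)\big\rangle_\theta.
\label{eqn:Sbound}
\end{align}
Here we applied Eq.~(\ref{eqn:chain}) to the vector $(1,\ldots,1)$, and used
that $\langle\sigma_j\rangle_\theta$ is independent of $j$. By
Eq.~(\ref{eqn:uniform}), the last member equals $\Gamma^2S(0,0,\Gamma)$.
Summing over $l$ gives Eq.~(\ref{eqn:main}).

Equality requires $\sigma_j=s(w_j)$ for all $j$ and almost all $\theta$. Then
$\mu=0$ and $\cos^2(\theta+\pi\alpha)=\cos^2\theta$ identically, so that
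$\alpha$ is an integer. Conversely, every integer flux is gauge equivalent to
zero flux.

Next we deduce that
\begin{align}
0.174<T_{max}(\alpha)<T_{max}(0)\quad\text{for all }\alpha\notin\mathbb Z,
\label{eqn:tmax}
\end{align}
and that $T_{max}(0)$ is attained only at half filling. Since
$\kappa(E)\le2/[E(\pi^2T^2+E^2)]$, Eq.~(\ref{eqn:crude}) implies
\begin{align}
D_0\le\frac{4\Delta}{\pi^2T^2+\Delta^2+d^2}.
\label{eqn:decay}
\end{align}
Thus, whenever $(\pi/8)D_0>T$ at some point, continuity provides a solution of
Eq.~(\ref{eqn:bkt}) at a strictly higher temperature with the same $\alpha$,
$\mu$ and $\Delta$.

For the lower bound we take $\mu=0$, $\Delta^2=6$ and $T=0.174$. Then
Eq.~(\ref{eqn:crude}) gives $D_0\ge12\kappa(3)$, and the numerator in
Eq.~(\ref{eqn:kappa}) exceeds $0.9999$ because $3/(2T)>8$. Hence
$(\pi/8)D_0>0.9999\,\pi/18>0.174$ for every $\alpha$.

For the upper bound, Eq.~(\ref{eqn:decay}) confines the solutions with
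$T\ge0.174$ to a compact set on which $\Delta>0$. Therefore $T_{max}(\alpha)$
is attained at some $(\mu,\Delta)$. Unless $\alpha\in\mathbb Z$ and $\mu=0$,
Eq.~(\ref{eqn:main}) gives $(\pi/8)D_0(0,0,\Delta,T)>T$ at
$T=T_{max}(\alpha)$. The half-filled flux-free lattice then has a solution at
a strictly higher temperature, for the $U$ fixed by Eq.~(\ref{eqn:mf}). This
proves both assertions.

The optimal bound $T_{max}(0)$ is thus obtained by inserting the explicit
right side of Eq.~(\ref{eqn:main}) into Eq.~(\ref{eqn:bkt}) and maximizing
over $\Delta$ alone. Its numerical value, which our proof does not use, is
reported in Ref.~\cite{iskin} as $0.2528t$ at $U\approx3.75t$. We note that
letting the order parameter relax under the phase twist can only lower the
stiffness~\cite{huhtinen,kalkan}, so it cannot invalidate the upper bound.

\subsection{Intra-band Contribution}
\label{sec:intra}

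Let $\alpha=p/q$ with $q\ge2$. We define the harmonic number
$\mathcal H_q=\sum_{i=1}^q1/i>\ln q$ and
\begin{align}
f(p/q)=\frac1{2M}\sum_{n\mathbf k}
\left(\frac{\partial\varepsilon_{n\mathbf k}}{\partial k_x}\right)^2,
\end{align}
which is the band-diagonal share of $\tau[v_x^2]$. We show that, for all $p$,
$\mu$, $\Delta$ and $T$,
\begin{align}
f&\le\frac{\pi^2}{2q\max(3,\mathcal H_q)},
\label{eqn:f}\\
\frac{D_0^{intra}}{D_0}&\le f\left[1+\frac{\mu^2+3}{\Delta^2}\right]^2,
\label{eqn:up}\\
\frac{D_0^{intra}}{D_0}&\ge f\left[1+\frac{(|\mu|+4)^2}{\Delta^2}\right]^{-2},
\label{eqn:low}\\
D_0^{intra}&\le2/\mathcal H_q.
\label{eqn:abs}
\end{align}
The Appendix proves that $f(1/q)\ge c/(q\ln q)$ for large $q$, with an absolute
constant $c>0$. Thus, at fixed $\mu$ and $\Delta$, the largest intra-band
share over $p$ is exactly of order $1/(q\ln q)$.

The band-diagonal part of a velocity operator is its long-time average under
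$H_0$, so we may compute it in any gauge. The chain $h_\theta$ has period $q$.
Its Bloch matrix is a ring of $q$ sites with hoppings $b_je^{\mathrm{i}k}$ and
$|k|\le\pi/q$. Its bands $\varepsilon_n(k)$ have disjoint interiors and are
monotonic on each half of the zone~\cite{teschl}. The derivative
$u_n=\partial\varepsilon_n/\partial k$ is the band velocity for the coordinate
$x+y$. The fourfold symmetry therefore gives
\begin{align}
f&=\frac1{4q}\Big\langle\sum_nu_n^2\Big\rangle_{\theta,k},\nonumber\\
D_0^{intra}&=\frac{\Delta^2}{2q}
\Big\langle\sum_nu_n^2\,\kappa(E_n)\Big\rangle_{\theta,k}.
\label{eqn:intrachain}
\end{align}

The $k$ derivative of the Bloch matrix is the sum of the $q$ bond currents
$J_j=\mathrm{i}b_je^{\mathrm{i}k}|j\rangle\langle j+1|+\mathrm{H.c.}$ In a
normalized eigenstate $\psi$ they all have the same expectation value, so
$u_n=q\langle\psi|J_j|\psi\rangle$ for every $j$. We use this in two ways.
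The trace norm of $J_j$ is $2b_j$, which bounds the sum over $n$. In addition,
$|u_n|/(qb_j)\le|\psi_j|^2+|\psi_{j+1}|^2$, which we sum over $j$. The results
are
\begin{align}
\sum_n|u_n|\le2q\min_jb_j,\qquad |u_n|\le\frac{2q}{\sum_j1/b_j}.
\end{align}
The first is the weak-bond argument used for the total bandwidth in
Ref.~\cite{jkk}. A harmonic-mean bound like the second is known for periodic
quantum walks~\cite{walks}.

By Eq.~(\ref{eqn:b}), the $i$th smallest hopping in a period is
$2\sin\varphi_i$, where $(i-1)\pi/(2q)\le\varphi_i\le i\pi/(2q)$ for every
$p$. The angle $\varphi_1$ is uniformly distributed over its interval. Hence
\begin{align}
\sum_n|u_n|\le4q\varphi_1,\qquad |u_n|\le2\pi/\mathcal H_q.
\label{eqn:u}
\end{align}
Multiplying these and using $\langle4q\varphi_1\rangle_\theta=\pi$ gives
$f\le\pi^2/(2q\mathcal H_q)$. Since the Bloch matrix is traceless,
$\sum_nu_n=0$, and so we also have $|u_n|\le2q\varphi_1$. This gives
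$f\le2q\langle\varphi_1^2\rangle_\theta=\pi^2/(6q)$, which completes
Eq.~(\ref{eqn:f}).

Next, since $\kappa$ is decreasing, $D_0^{intra}/(2\Delta^2f)$ lies between
$\kappa(\sqrt{\Delta^2+(|\mu|+4)^2})$ and $\kappa(\Delta)$. Comparing the
Matsubara sums term by term shows that $\kappa(E)/\kappa(E')\le(E'/E)^4$ for
$E\le E'$. Division by Eq.~(\ref{eqn:crude}) then gives Eqs.~(\ref{eqn:up})
and~(\ref{eqn:low}).

Lastly, we bound one factor $|u_n|$ in Eq.~(\ref{eqn:intrachain}) by
$2\pi/\mathcal H_q$, and use the other to change variables from $k$ to energy.
Almost every energy is covered at most twice, and $\kappa(E)\le E^{-3}$. Thus
\begin{align*}
D_0^{intra}\le\frac1{\mathcal H_q}\int_{-\infty}^{\infty}
\frac{\Delta^2\,d\xi}{(\xi^2+\Delta^2)^{3/2}}=\frac2{\mathcal H_q},
\end{align*}
which is Eq.~(\ref{eqn:abs}).

\subsection{Molecular Limit}
\label{sec:molecular}

When $U\to\infty$ with $T\le T_{max}(0)$, Eq.~(\ref{eqn:mf}) forces
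$\mu^2+\Delta^2\to\infty$. The ratio of any two values of the kernel in
Eq.~(\ref{eqn:kernel}) then tends to one uniformly, so that
$D_0^{intra}/D_0\to f$ at every filling. We now show that
\begin{align}
\lim_{U\to\infty}\frac{D_0^{inter}}{D_0}=1-f(p/q)\ge\frac2\pi
\label{eqn:mol}
\end{align}
for all $q\ge2$, with equality only for $q=2$.

For $q\ge5$, Eq.~(\ref{eqn:f}) gives $f\le\pi^2/30<1-2/\pi$. For $q=2$, $3$
and $4$, the bands solve the Chambers relations~\cite{chambers}
\begin{align*}
\varepsilon^2-4=\Lambda,\quad \varepsilon^3-6\varepsilon=-\Lambda,\quad
\varepsilon^4-8\varepsilon^2+4=\Lambda,
\end{align*}
respectively, where $\Lambda=2\cos qk_x+2\cos qk_y$. We differentiate these
and sum over the roots. For $q=3$ we use
$\sum_n(\varepsilon_n^2-2)^{-2}=12/(32-\Lambda^2)$. For $q=4$ we use
$(\varepsilon_n^2-4)^2=12+\Lambda$ and $\sum_n\varepsilon_n^{-2}=16/(4-\Lambda)$.
Since $|\Lambda|\le4$, we find
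\begin{align*}
f(1/2)&=\Big\langle\frac{2\sin^22k_x}{4+\Lambda}\Big\rangle_{\mathbf k}
=\frac4\pi\int_0^1\frac{u^2du}{\sqrt{2-u^2}}=1-\frac2\pi,\\
f(p/3)&=\Big\langle\frac{8\sin^23k_x}{32-\Lambda^2}\Big\rangle_{\mathbf k}\le\frac14,\\
f(p/4)&=\Big\langle\frac{8\sin^24k_x}{(12+\Lambda)(4-\Lambda)}\Big\rangle_{\mathbf k}
\le\frac12f(1/2).
\end{align*}
In the first line we integrated over $k_y$ and set $u=\sin k_x$. This proves
Eq.~(\ref{eqn:mol}).

\section{Conclusions}
\label{sec:conc}

To summarize, we determined the exact maximum of the phase stiffness over flux
and chemical potential in the BCS-BKT theory of the time-reversal-symmetric
Hofstadter-Hubbard model. It follows that every non-integer flux strictly
lowers the maximum critical temperature, although never below $0.174t/k_B$.
We also showed that the inter-band term carries at least a fraction $2/\pi$ of
the stiffness in the molecular limit, and that the intra-band share vanishes
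at least as fast as $1/(q\ln q)$, a rate that is attained.

The comparison in Eq.~(\ref{eqn:main}) is made at equal $\Delta$, and it leaves
room for flat bands to raise $T_{BKT}$ at a fixed weak $U$~\cite{peotta,iskinflat}.
We have not shown that $T_{max}(1/q)$ is monotonic in $q$, or that the
inter-band share is monotonic in $U$. Nor do our results bound the exact
many-body transition temperature, since the theory omits, for instance, the
charge-density-wave fluctuations near half filling. Because
Eq.~(\ref{eqn:chain}) holds for arbitrary hoppings and on-site energies, it
may also be useful for other models that reduce to chains.

\appendix

\section{Optimality of the Rate at Flux $1/q$}
\label{sec:app}

Here we prove that $f(1/q)\ge c/(q\ln q)$ for large $q$, by finding of order
$\ln q$ bands with velocities of order $1/\ln q$. Below, $c$ and $C$ denote
positive absolute constants whose values may change from line to line.

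After a shift of $j$, we have $b_j=2\sin(\vartheta+\pi j/q)$ for $0\le j<q$,
with $\vartheta$ uniform in $(0,\pi/q)$. We keep only
$\pi/(4q)\le\vartheta\le3\pi/(4q)$, which has probability $1/2$. The $i$th
smallest hopping is then at least $i/q$, and neighboring hoppings differ by a
factor of at most $5$.

First, we bound the velocities for $|\varepsilon|\le1/q$. We set
$e_j=\sqrt{b_{j-1}b_j}$ and $\psi_j=\chi_j/\sqrt{e_j}$. The Schr\"odinger
equation becomes $\beta_{j-1}\chi_{j-1}+\beta_j\chi_{j+1}=\eta_j\chi_j$, where
\begin{align*}
\beta_j=\left(\frac{b_j^2}{b_{j-1}b_{j+1}}\right)^{1/4},\qquad
\eta_j=\frac{\varepsilon}{e_j}.
\end{align*}
Since the sine is log-concave, $\ln\beta_j\ge0$ for $1\le j\le q-2$. In
addition, $|\ln\beta_j|\le\frac12\ln5$, and $\ln\beta_j$ sums to zero over a
period. Hence $\sum_j|\ln\beta_j|\le2\ln5$. Likewise, $|\eta_j|\le1$ and
$e_1,\ldots,e_{q-1}$ is unimodal, so that $\sum_j|\eta_{j+1}-\eta_j|\le4$ over
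a period.

The transfer matrix acting on $(\chi_j,\beta_{j-1}\chi_{j-1})$ is
\begin{align*}
\mathbb T_j=\begin{pmatrix}1/\beta_j&0\\0&\beta_j\end{pmatrix}
\begin{pmatrix}\eta_j&-1\\1&0\end{pmatrix}.
\end{align*}
The right factor preserves the quadratic form $X^2-\eta_jXY+Y^2$, which lies
between $1/2$ and $3/2$ times $X^2+Y^2$. The left factor multiplies this form
by at most $e^{C|\ln\beta_j|}$. Replacing $\eta_j$ by $\eta_{j+1}$ multiplies
it by at most $1+|\eta_{j+1}-\eta_j|$. Thus every product of at most $q$
consecutive transfer matrices has norm at most $C$. So does its inverse, since
the determinant is one.

The discriminant
$\mathcal D(\varepsilon)=\mathrm{Tr}(\mathbb T_{q-1}\cdots\mathbb T_0)$
therefore obeys
$|\mathcal D'|\le C\sum_j1/e_j\le C\sum_j1/b_j\le Cq\mathcal H_q$.
Differentiating $\mathcal D(\varepsilon_n)=2\cos qk$, we obtain
\begin{align}
|u_n|\ge\frac{c\,|\sin qk|}{\mathcal H_q}
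\quad\text{whenever }|\varepsilon_n|\le\frac1q.
\label{eqn:ulow}
\end{align}

Second, we count such eigenvalues. Let $\psi$ be the zero-energy solution with
$\chi_{-1}=0$ and $\chi_0=1$, which vanishes on the odd sites. For
$1\le j\le q/2$, both $b_j$ and $e_j$ lie between $cj/q$ and $Cj/q$. The
transfer-matrix bounds then give $cq/j\le\psi_j^2\le Cq/j$ on the even sites in
this range.

Fix a large $\ell$. For each integer $m\ge1$ with $e^{(2m+1)\ell}\le q/4$, let
$\phi_m(j)=\sin(\pi\ln j/\ell)$ for $e^{2m\ell}\le j\le e^{(2m+1)\ell}$, and
$\phi_m(j)=0$ elsewhere. Then $\|\phi_m\psi\|^2\ge cq\ell$. The vector
$h_\theta\phi_m\psi$ vanishes on the even sites, while on the odd ones
\begin{align*}
|(h_\theta\phi_m\psi)_j|&=b_j|\psi_{j+1}|\,|\phi_m(j+1)-\phi_m(j-1)|\\
&\le C|\psi_{j+1}|/(q\ell).
\end{align*}
Summing over its support gives
$\|h_\theta\phi_m\psi\|\le C\|\phi_m\psi\|/(q\ell)$. We choose the absolute
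constant $\ell$ so that $C/\ell\le1$.

The vectors $\phi_m\psi$ have disjoint supports, and so do their images under
$h_\theta$. Thus $\|h_\theta\Psi\|\le\|\Psi\|/q$ on their span, whose
dimension is at least $c\ln q$ for large $q$. The Bloch phase can be gauged
onto the bond between $q-1$ and $0$, which these vectors do not touch. By the
min-max principle, the Bloch matrix has at least $c\ln q$ eigenvalues in
$[-1/q,1/q]$ for every $k$. Equations~(\ref{eqn:intrachain})
and~(\ref{eqn:ulow}) finally give
\begin{align}
f(1/q)\ge\frac{c\ln q}{q\mathcal H_q^2}\ge\frac{c}{q\ln q}.
\end{align}

\end{document}
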